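\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}

\title{Positive Biorthogonal Curvature\\ under Surgery on Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that positive biorthogonal curvature survives surgery on a
circle in every dimension \(n\geq4\). The metric changes only near the
circle. Consequently every finitely presented group is the fundamental
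group of a closed \(n\)-manifold of positive biorthogonal curvature,
and every linear \(S^{n-2}\)-bundle over a closed surface carries such
a metric. The usual surgery criterion does not apply, because the model
\(\RR^2\times S^{n-2}\) has orthogonal pairs of flat planes. We remove
them by tilting one flat direction into the sphere. The same
construction treats the product of a two-torus with any positively
curved closed homogeneous space. We also determine the closed
symplectic four-manifolds with positive biorthogonal curvature, and we
show that surgery on two-spheres fails in dimensions four to seven.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Suppose that the sectional curvatures of any two orthogonal planes in a
closed Riemannian manifold have positive sum. Does this restrict the
fundamental group? The condition is called \emph{positive biorthogonal
curvature}. It is weaker than positive sectional curvature, which
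forces a finite group. It is stronger than positive scalar curvature,
which allows every finitely presented group in dimensions at least
four. The first test case is \(S^2\times T^2\), about which Bettiol
asked in \cite{Bettiol4}. We show that there is no restriction in any
dimension, by proving that a loop can always be killed without losing
the curvature condition.

All manifolds are smooth and have dimension \(n\geq4\), apart from
factors, fibres and handlebodies. For a curvature tensor \(R\) we put
\[
 \beta(R)=\min\{\sec(\sigma)+\sec(\sigma'):
      \sigma,\sigma'\text{ orthogonal two-planes}\}.
\]
A metric has positive biorthogonal curvature when \(\beta>0\) at every
point.

\subsection*{Surgery and the fundamental group question}

Seaman studied pinching conditions on orthogonal pairs of planes
\cite{Seaman}. Bettiol constructed metrics with \(\beta>0\) on
\(S^2\times S^2\) \cite{BettiolS2}, and then found the homeomorphism
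types of the closed simply connected four-manifolds that admit them
\cite{Bettiol4}. Stupovski and Torres constructed such metrics on
simply connected five-manifolds, including all the spin ones with
torsion-free homology \cite{ST}.

Both existence theorems use connected sums. These are supplied by
Hoelzel's extension \cite{Hoelzel} of the surgery theorem of
Gromov--Lawson and Schoen--Yau \cite{GL,SY}. It says that an open
convex \(\mathrm O(n)\)-invariant cone of curvature tensors is stable
under surgeries of codimension at least \(c\geq3\) if it contains the
curvature tensor of \(S^{c-1}\times\RR^{n-c+1}\). The cone
\(\{\beta>0\}\) passes this test for \(c=n\), which gives free
fundamental groups and free products. To introduce a relation one needs
\(c=n-1\). The model \(S^{n-2}\times\RR^2\) has \(\beta=0\), so the
test fails there. Our main result is that the conclusion holds anyway.

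\begin{theorem}[Surgery on circles]\label{thm:surgery}
Let \((M^n,g)\), \(n\geq4\), have positive biorthogonal curvature, and
let \(c\subset M\) be an embedded circle with a framing of its normal
bundle. Then the manifold obtained by surgery on \(c\) has a metric of
positive biorthogonal curvature. This metric can be chosen to equal
\(g\) outside any given neighborhood of \(c\).
\end{theorem}

It follows that the boundary of every compact \((n+1)\)-manifold built
from handles of index at most two has such a metric. In particular
every finitely presented group occurs, in every dimension \(n\geq4\)
(Corollary~\ref{cor:groups}).

Positive isotropic curvature gives a useful comparison. It asks that
\(K_{13}+K_{14}+K_{23}+K_{24}>2R_{1234}\) on orthonormal four-frames,
where the \(K_{ij}\) are sectional curvatures. In dimension four it
forces a virtually free fundamental group \cite{CTZ}. Our metrics have
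\(K_{13}+K_{24}>0\) and \(K_{14}+K_{23}>0\) on every such frame, so
this restriction disappears when the term \(R_{1234}\) is dropped.

\subsection*{Tilted products}

The idea behind the proof comes from a recent paper on negative Ricci
curvature of Lie groups \cite[Theorem~3.1]{DirectSums}. There, one
factor of a product lies on the boundary of the curvature condition.
One vector of its frame is tilted into the other factor, where the
condition is strict. A bracket then acquires a component in that other
factor and contributes a quadratic term of the desired sign. The mixed
terms are handled by a Schur complement.

We apply this to \(\RR^2\times F\), where \(F\) has positive sectional
curvature. The frame \(\partial_t,\partial_s\) is replaced by
\(\partial_t,\partial_s+\delta Y(t)\), with \(Y(t)\) a curve of Killing
fields on \(F\). The bracket \(\delta Y'\) contributes a nonnegative
term of order \(\delta^2\) to the flat mixed planes. This is the term
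in O'Neill's formula that underlies Weinstein's fat bundles
\cite{Weinstein}. The Schur complement has the same order in
\(\delta\), but is negligible when \(F\) is small.

The new term has rank one on \(TF\), which is far from enough when
\(\dim F\geq3\). We therefore let \(Y'\) run through a spanning set of
Killing fields, and average the resulting terms by a second-order
change of the metric on \(F\) (Proposition~\ref{prop:tilt}). This
produces a collar in which the radius of a sphere can stop decreasing
and begin to increase. A doubly warped product over \(\RR^2\) cannot do
that with \(\beta>0\) while the length of its circle stays constant.
The collar is the step that allows the surgery to be completed.

The tilt also gives \(\beta>0\) on \(T^2\times F\) for every positively
curved closed homogeneous space \(F\) (Corollary~\ref{cor:torus}). We
make no priority claim for the single example \(S^2\times T^2\), which
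needs only Section~\ref{sec:tilt}. A version of that problem for a
connection with torsion is treated in \cite{Pigazzini}. For a different
condition, two-positive Ricci curvature, Chen and Zhang recently
constructed metrics on \(T^2\times S^m\) and so disproved a conjecture
of Wolfson \cite{ChenZhang}. That condition does not imply ours, as the
product metric on \(S^2\times S^2\) shows. To our knowledge,
Theorem~\ref{thm:surgery} and the realization of all finitely presented
groups are new in every dimension.

\subsection*{Low dimensions and sharpness}

In dimension four, positive biorthogonal curvature is now known to
survive all surgeries of codimension at least three, just as positive
scalar curvature does. The two conditions select the same closed
symplectic four-manifolds (Corollary~\ref{cor:symplectic}).
Corollaries~\ref{cor:stable4} and~\ref{cor:stable5} give existence
after stabilization for large classes of four- and five-manifolds.
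Finally, for \(4\leq n\leq7\) a theorem of Brendle, Hirsch and Johne
\cite{BHJ} shows that circles cannot be replaced by two-spheres in
Theorem~\ref{thm:surgery} (Proposition~\ref{prop:sharp}). We do not
know whether the theorem is sharp for \(n\geq8\).

\section{Curvature formulas and flat pairs}\label{sec:prelim}

Our convention is \(\sec(u\wedge w)=R(u,w,w,u)\) for orthonormal
\(u,w\). As a minimum of a compact family of linear functions,
\(\beta\) is concave and Lipschitz. Its sign is unchanged by scaling
the metric.

Let \(h\) be the unit round metric on \(S^m\), where \(m=n-2\geq2\).
The curvature operator of
\begin{equation}\label{eq:warped}
 dt^2+a(t)^2ds^2+b(t)^2h
\end{equation}
is diagonal in an adapted orthonormal frame \(e_t,e_s,v_1,\dots,v_m\).
Its eigenvalues on \(e_t\wedge e_s\), \(e_t\wedge v_i\),
\(e_s\wedge v_i\) and \(v_i\wedge v_j\) are, in this order,
\[
 K=-\frac{a''}a,\qquad x=-\frac{b''}b,\qquad
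 z=-\frac{a'b'}{ab},\qquad L=\frac{1-(b')^2}{b^2}.
\]

\begin{lemma}\label{lem:warped}
If \(x\leq L\), \(z\leq L\) and \(x+z\leq K+L\), then the metric
\eqref{eq:warped} has \(\beta=x+z\).
\end{lemma}
\begin{proof}
Let \(A\) be the symmetric endomorphism with eigenvalue \(x-L/2\) on
\(e_t\), eigenvalue \(z-L/2\) on \(e_s\), and eigenvalue \(L/2\) on
each \(v_i\). Comparing curvature operators in the adapted frame gives
\[
 \sec(\sigma)=\tr_\sigma A+(K+L-x-z)\langle\sigma,e_t\wedge e_s\rangle^2
\]
for every plane \(\sigma\), viewed as a unit bivector. The last term is
nonnegative. For orthogonal planes the sum of the curvatures is
therefore at least \(\tr_{\sigma\oplus\sigma'}A\). This is at least the
sum of the four smallest eigenvalues of \(A\), which is \(x+z\). The
planes \(e_t\wedge v_1\) and \(e_s\wedge v_2\) give equality.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Suppose that \(a,b\) are positive \(C^1\) functions, smooth on each
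side of \(t_0\) up to \(t_0\). Suppose that \eqref{eq:warped} has
\(\beta>0\) on each side, including the one-sided values at \(t_0\).
Then \(a,b\) can be made smooth, keeping \(\beta>0\), by a change in an
arbitrarily small neighborhood of \(t_0\).
\end{lemma}
\begin{proof}
For fixed \(a,b,a',b'\), the curvature is affine in \((a'',b'')\). By
concavity, the segment joining the two one-sided \(2\)-jets at \(t_0\)
lies in the open set where \(\beta>0\). For \(f=a,b\), replace \(f\) by
\(f+\zeta(f*\rho_\lambda-f)\). Here \(\rho_\lambda\) is a nonnegative
mollifier of width \(\lambda\), and \(\zeta\) is a fixed cutoff equal
to one near \(t_0\). When \(|t-t_0|\) and \(\lambda\) are small, the
new \(2\)-jet is as close as we wish to that segment. Outside any fixed
neighborhood of \(t_0\), the new functions converge to the old ones in
\(C^2\) as \(\lambda\to0\).
\end{proof}

The next lemma locates the orthogonal pairs of planes that are almost
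flat in a product \(\RR^2\times F\). Let \(E=\RR^2\oplus V\) be an
orthogonal sum with \(\dim V\geq2\), and let \(\pi\) be the projection
to \(V\). For a plane \(\sigma\) with orthonormal basis \(u_1,u_2\),
put \(|\sigma|_V=|\pi u_1\wedge\pi u_2|\).

\begin{lemma}\label{lem:pairs}
There is an absolute constant \(C\) with the following property. Let
\(\sigma,\sigma'\subset E\) be orthogonal planes, and put
\(\eta=(|\sigma|_V^2+|\sigma'|_V^2)^{1/2}\). There are orthonormal
bases \(u_1,u_2\) of \(\sigma\) and \(u_1',u_2'\) of \(\sigma'\), and
orthonormal pairs \(e,e'\in\RR^2\) and \(v,v'\in V\), such that
\[
 |u_1-e|,\quad |u_2-v|,\quad |u_1'-e'|,\quad |u_2'-v'|\ \leq\ C\eta .
\]
\end{lemma}
\begin{proof}
For \(\eta\geq1/4\), any choices work with \(C=8\). Assume
\(\eta<1/4\). Choose the bases so that \(\pi u_1\perp\pi u_2\) and
\(\pi u_1'\perp\pi u_2'\). Put \(s_i=|\pi u_i|\) and
\(s_i'=|\pi u_i'|\), and order the bases so that \(s_1\leq s_2\) and
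\(s_1'\leq s_2'\). Then \(\eta^2=(s_1s_2)^2+(s_1's_2')^2\), so
\(s_1^2\) and \((s_1')^2\) are at most \(1/4\).

The squared lengths of the \(\RR^2\)-components of four orthonormal
vectors add up to at most two. Hence
\[
 (1-s_2^2)+(1-(s_2')^2)\leq s_1^2+(s_1')^2\leq\tfrac12 .
\]
Thus \(s_2^2\) and \((s_2')^2\) are at least \(1/2\), which improves
the bound to \(s_1^2+(s_1')^2\leq2\eta^2\). So \(u_1,u_1'\) lie within
\(\sqrt2\eta\) of \(\RR^2\), and \(u_2,u_2'\) lie within
\(\sqrt2\eta\) of \(V\). Project each pair to the corresponding
subspace. The Gram matrix of each projected pair lies between
\((1-2\eta^2)I\) and \(I\), so orthonormalizing moves the vectors by
\(O(\eta^2)\).
\end{proof}

\section{Tilting a flat direction into a curved factor}\label{sec:tilt}

Let \((F,h)\) be a closed manifold of dimension at least two with
positive sectional curvature. Let \(J\) be a compact interval or a
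circle, with coordinate \(t\). Take a smooth family \(Y(t)\) of Killing
fields on \(F\) and a smooth family \(H(t)\) of symmetric two-tensors
on \(F\), for \(t\in J\). Primes on these families denote derivatives
in \(t\). Put
\[
 Q(v,w)=\tfrac14\,h(Y',v)\,h(Y',w).
\]
For \(r>0\) and small \(\delta\), define a metric \(g_{r,\delta}\) on
\(J\times\RR\times F\) as follows. The vectors
\begin{equation}\label{eq:frame}
 e_1=\partial_t,\qquad e_2=\partial_s+\delta Y(t)
\end{equation}
are orthonormal and perpendicular to \(TF\), and the metric on \(TF\)
is \(r^2h+\delta^2r^4H(t)\). This metric is invariant under
translations in \(s\).

\begin{proposition}\label{prop:tilt}
Suppose that \(Q-\frac12H''\) is positive definite everywhere. If \(r\)
is sufficiently small, then \(g_{r,\delta}\) has \(\beta>0\) for all
sufficiently small \(\delta>0\).
\end{proposition}
\begin{proof}
Choose \(\kappa,\rho>0\) with \(\sec_h\geq\kappa\) and
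\(Q-\frac12H''\geq\rho h\). We write \(C(r)\) for constants that may
depend on \(r\). All other constants are independent of \(r\), and none
depends on \(\delta\) or on the point.

Temporarily replace the metric on \(TF\) by
\(\gamma=r^2h+\mu r^4H\), with \(\mu\) an independent parameter.
Identify each tangent space isometrically with \(\RR^2\oplus V\), where
\(V=(T_pF,r^2h)\). On \(\RR^2\) we use the frame \eqref{eq:frame}, and
on \(V\) the operator \((I+\mu r^2H)^{-1/2}\), with \(H\) regarded as an
\(h\)-symmetric endomorphism. The curvature tensor is then a smooth
function of \((\delta,\mu)\). Setting \(\mu=\delta^2\) gives
\[
 R=R_0+\delta R_1+\delta^2R_2+\mathcal E,\qquad
 |\mathcal E|\leq C(r)\delta^3 .
\]
Here \(R_0\) is the curvature of the product metric, and \(R_1\) is the
coefficient of \(\delta\) when \(\mu=0\). The tensor \(R_2\) is the sum
of the coefficient of \(\delta^2\) when \(\mu=0\) and the coefficient
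of \(\mu\) when \(\delta=0\).

First let \(\mu=0\). The projection to the flat \((t,s)\)-plane is a
Riemannian submersion. Its fibres are totally geodesic, because each
\(Y(t)\) is Killing. Since \([e_1,e_2]=\delta Y'\), its O'Neill tensor
satisfies \(A_{e_1}e_2=\frac\delta2Y'\). Let \(e,e'\) be an orthonormal
basis of \(\RR^2\), and let \(v,w\in V\). O'Neill's formulas
\cite[Theorem~9.28]{Besse} give
\begin{equation}\label{eq:oneill}
\begin{aligned}
 R(e,w,v,e)&=\tfrac14\delta^2\langle Y',v\rangle\langle Y',w\rangle,\\
 R(w,v,v,e)&=0,\\
 R(e',v,v,e)&=\pm\tfrac12\delta\langle\nabla^F_vY',v\rangle+O(\delta^2),\\
 R(e,e',v,e)&=\pm\tfrac12\delta\,dt(e)\langle Y'',v\rangle+O(\delta^2).
\end{aligned}
\end{equation}
The inner products are those of \(r^2h\). The linear term in the third
line vanishes because \(Y'\) is Killing. In the fourth line,
\(|Y''|=r|Y''|_h\). Therefore, for unit vectors \(e\in\RR^2\) and
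\(v\in V\) and for any \(X\in\RR^2\oplus V\),
\begin{equation}\label{eq:linear}
 R_1(X,v,v,e)=0,\qquad |R_1(e,X,v,e)|\leq C_0\,r\,|X| .
\end{equation}
Write \(\hat v=rv\), which is an \(h\)-unit vector. By the first line
of \eqref{eq:oneill}, the plane \(e\wedge v\) has curvature
\(\delta^2r^2Q(\hat v,\hat v)\).

Next let \(\delta=0\). The metric is the product of \(dt^2+\gamma\)
with a line. For a \(\gamma\)-unit vector \(v\), the plane
\(e\wedge v\) has curvature
\(dt(e)^2\bigl(-\frac12\gamma''(v,v)+\frac14|\gamma'(v,\cdot)|^2\bigr)\).
Its coefficient of \(\mu\) is
\(-\frac12r^2dt(e)^2H''(\hat v,\hat v)\). Adding the two
contributions, and using \(Q\geq0\) and \(dt(e)^2\leq1\), we get
\[
 R_2(e,v,v,e)
 =r^2\bigl(Q-\tfrac12dt(e)^2H''\bigr)(\hat v,\hat v)
 \geq\rho r^2dt(e)^2 .
\]
Since \(dt(e)^2+dt(e')^2=1\), it follows that
\begin{equation}\label{eq:quadratic}
 R_2(e,v,v,e)+R_2(e',v',v',e')\geq\rho r^2
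\end{equation}
for all unit \(v,v'\in V\).

Now take any orthogonal planes \(\sigma,\sigma'\), with \(\eta\) and
the frames of Lemma~\ref{lem:pairs}. Put
\[
 S_j=R_j(u_1,u_2,u_2,u_1)+R_j(u_1',u_2',u_2',u_1').
\]
The product formula gives \(S_0\geq\kappa r^{-2}\eta^2\). In \(S_1\),
expand the frames about \(e,v,e',v'\). By \eqref{eq:linear}, the
constant term vanishes and the linear terms are bounded by
\(C_1r\eta\). Hence \(|S_1|\leq C_1r\eta+C(r)\eta^2\). By
\eqref{eq:quadratic}, \(S_2\geq\rho r^2-C(r)\eta\). Using
\(2\delta^2\eta\leq\delta\eta^2+\delta^3\), we obtain
\[
 \sec(\sigma)+\sec(\sigma')
 \geq\frac{\kappa\eta^2}{r^2}-C_1\delta r\eta+\rho\delta^2r^2
      -C(r)(\delta\eta^2+\delta^3).
\]
For small \(\delta\), the term \(C(r)\delta\eta^2\) uses at most half
of the first term. Completing the square in \(\eta\) then gives
\[
 \beta\geq\delta^2r^2\Bigl(\rho-\frac{C_1^2r^2}{2\kappa}\Bigr)
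            -C(r)\delta^3 .
\]
Choose \(r\) so that the expression in parentheses is positive, and
then take \(\delta\) small.
\end{proof}

\begin{corollary}\label{cor:torus}
Let \(F\) be a closed homogeneous Riemannian manifold of dimension at
least two with positive sectional curvature. Then \(T^2\times F\)
admits a metric of positive biorthogonal curvature.
\end{corollary}
\begin{proof}
Choose Killing fields \(N_1,\dots,N_q\) spanning every tangent space.
Choose nonconstant smooth functions \(y_1,\dots,y_q\) on \(J=\RR/\ZZ\)
with disjoint supports, and put \(Y=\sum_jy_jN_j\). Then
\begin{equation}\label{eq:Q}
 Q=\tfrac14\sum_j(y_j')^2\,h(N_j,\cdot)^2 ,
\end{equation}
so \(\overline Q=\int_JQ\,dt\) is positive definite. The equation
\(H''=2(Q-\overline Q)\) has a periodic solution, and it gives
\(Q-\frac12H''=\overline Q\). Apply Proposition~\ref{prop:tilt} and
divide by an integer translation in \(s\).
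\end{proof}

\begin{corollary}\label{cor:collar}
Let \(m\geq2\). There are \(r,\eps_0>0\) such that, for each
\(0<\eps<\eps_0\), the manifold \([-1,1]\times\RR\times S^m\) has an
\(s\)-invariant metric with \(\beta>0\) of the following kind. Near
\(t=\pm1\) it has the form \eqref{eq:warped}, with
\[
 a=1,\qquad b(\pm1)=r,\qquad b'(1)=\eps,\qquad b'(-1)=-\eps .
\]
\end{corollary}
\begin{proof}
Let \(N_1,\dots,N_q\) be the coordinate rotation fields
\(p_i\partial_k-p_k\partial_i\), \(i<k\), on the unit sphere. At a
point \(p\), we have \(\sum_jh(N_j,v)^2=|p\wedge v|^2=h(v,v)\). Choose
even smooth functions \(y_j\) with disjoint compact supports in
\((-1,1)\) and \(\int_0^1(y_j')^2dt=8\). Put \(Y=\sum_jy_jN_j\). By
\eqref{eq:Q}, the family \(Q\) is even in \(t\) and
\(\int_0^1Q\,dt=2h\).

Define \(H\) by
\[
 H'(t)=2\int_0^t(Q(\tau)-h)\,d\tau,\qquad H(1)=0 .
\]
Then \(H\) is even and \(Q-\frac12H''=h\). Near \(t=1\) we have \(Y=0\)
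and \(H'=2(2-t)h\). There \(g_{r,\delta}\) has the form
\eqref{eq:warped}, with \(a=1\) and
\[
 b^2=r^2+\delta^2r^4\bigl(2(t-1)-(t-1)^2\bigr).
\]
So \(b(1)=r\) and \(b'(1)=\delta^2r^3\). Evenness gives the values at
\(t=-1\). Fix \(r\) as in Proposition~\ref{prop:tilt} and take
\(\delta=(\eps/r^3)^{1/2}\).
\end{proof}

\section{Proof of the surgery theorem}\label{sec:surgery}

We turn a punctured neighborhood of \(c\) into a narrow cone, attach
the collar of Corollary~\ref{cor:collar}, and close the result with
\(D^2\times S^m\). Here \(m=n-2\), and \(h\) is again the unit round
metric. We multiply the whole metric by a constant several times, and
undo this scaling at the end.

Parametrize \(c\) by arclength \(s\in\RR/\ell\ZZ\), and represent its
framing by an orthonormal normal frame. The normal exponential map
gives coordinates \((s,y)\) near \(c\), with \(y\in\RR^{m+1}\). The
distance to \(c\) is \(t=|y|\). Put
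\[
 g_0=ds^2+|dy|^2=dt^2+ds^2+t^2h .
\]
In the coordinates \((s,y)\), we have \(g-g_0=O(t)\), and the first and
second derivatives of \(g\) are bounded. The Christoffel symbols are
therefore bounded, and
\begin{equation}\label{eq:hessian}
 \Hess_gt=t^{-1}(g-dt^2-ds^2)+O(1).
\end{equation}
Let \(\beta_0>0\) be a lower bound for \(\beta\) near \(c\).

\subsection{A conformal change near the circle}

Let \(\psi(t)\) be a smooth nonincreasing function with values in
\([0,1/2]\) that vanishes for \(t\geq t_0\). Define \(\varphi(t)\) by
\(\varphi'=-\psi/t\) and \(\varphi(t_0)=0\). Consider
\(\tilde g=e^{2\varphi}g\) on \(M\setminus c\). For orthogonal planes
spanning a four-plane \(P\), the conformal change formula reads
\begin{multline*}
 e^{2\varphi}\bigl(\sec_{\tilde g}(\sigma)+\sec_{\tilde g}(\sigma')\bigr)\\
 =\sec_g(\sigma)+\sec_g(\sigma')-\tr_P\Hess_g\varphi
   +\bigl|d\varphi|_P\bigr|^2-2|d\varphi|^2 .
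\end{multline*}
Put \(u=\bigl|dt|_P\bigr|^2\in[0,1]\). By \eqref{eq:hessian},
\(\tr_P\Hess_gt\geq(3-u)/t-C\) for a constant \(C\). Also
\(\varphi''=(\psi-t\psi')/t^2\). The last three terms above, multiplied
by \(t^2\), thus have sum at least
\[
 ut\psi'+\psi(3-2u)-\psi^2(2-u)-Ct\psi
 \ \geq\ t\psi'+\tfrac12\psi-Ct\psi .
\]
Choose \(t_0\) so that \(Ct_0\leq1/4\) and the tube \(\{t\leq t_0\}\)
lies in the given neighborhood of \(c\). Then
\begin{equation}\label{eq:conformal}
 e^{2\varphi}\beta(\tilde g)\geq\beta_0+t^{-2}\bigl(t\psi'+\tfrac14\psi\bigr)
 \qquad(0<t\leq t_0).
\end{equation}

On \([t_0/2,t_0]\), take \(\psi\) to be a small positive multiple of a
nonincreasing cutoff that is constant and positive near \(t_0/2\). A
small enough multiple has \(|t\psi'|<\beta_0t^2\). For \(t\leq t_0/2\),
let \(\psi\) grow as \(t\) decreases, subject to
\(-t\psi'\leq\psi/8\), until it levels off at \(1/2\). This is possible
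because \(\int_0dt/t\) diverges. By \eqref{eq:conformal},
\(\beta(\tilde g)>0\) everywhere. After scaling, \(\tilde g=t^{-1}g\)
for all small \(t\).

\subsection{Narrowing the cone}

For \(0<w\leq1/2\), consider the model metrics
\[
 G_w=d\tau^2+4\tau^{-2}ds^2+w^2\tau^2h .
\]
They have \(\tau^2(K,x,z,L)=(-2,0,1,w^{-2}-1)\). Since
\(w^{-2}-1\geq3\), Lemma~\ref{lem:warped} gives
\begin{equation}\label{eq:cone}
 \beta(G_w)=\tau^{-2}.
\end{equation}
The substitution \(\tau=2\sqrt t\) shows that \(t^{-1}g_0=G_{1/2}\).

We first replace \(g\) by \(g_0\) close to \(c\). Let \(\chi\) be a
cutoff equal to one on \([0,1]\) and to zero on \([2,\infty)\), and put
\(g^\lambda=g+\chi(t/\lambda)(g_0-g)\). Use the coordinates
\((s,y)/\lambda\) on the shell \(\lambda\leq t\leq2\lambda\). There
\(\lambda^{-2}g^\lambda\) differs from the Euclidean metric by
\(O(\lambda)\) in \(C^2\), uniformly along \(c\). Hence
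\(\lambda^{-1}t^{-1}g^\lambda\) converges in \(C^2\) to the model
\(t^{-1}g_0\) on the shell \(1\leq t\leq2\). By \eqref{eq:cone}, the
metric \(t^{-1}g^\lambda\) has \(\beta>0\) on the shell for small
\(\lambda\). Fix such a \(\lambda\). Our metric now equals \(G_{1/2}\)
for all \(\tau\) up to some \(\tau_0>0\).

Next let \(0<p<1/2\) be arbitrary. Choose a smooth function
\(w\colon\RR\to[p,1/2]\) equal to \(p\) on \((-\infty,-2]\) and to
\(1/2\) on \([-1,\infty)\). For \(\tau\leq\tau_0\), keep \(a=2/\tau\)
and replace the radius of the sphere by
\[
 b(\tau)=\tau\,w\bigl(\nu\log(\tau/\tau_0)\bigr),\qquad\nu>0 .
\]
At each point, \(\tau^2(K,x,z,L)\) differs by \(O(\nu)\) from its value
for the model with constant slope \(w(\nu\log(\tau/\tau_0))\). The
error is uniform in \(\tau\). By \eqref{eq:cone} and the Lipschitz
property, \(\beta>0\) for small \(\nu\). The metric now equals \(G_p\)
for all small \(\tau\).

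Choose a small \(\tau_*\) in this range, and discard the part where
\(\tau<\tau_*\). Multiply lengths by \(2/\tau_*\) and rescale the
coordinates \(\tau\) and \(s\). Near its boundary \(\tau=2\), the
metric becomes
\begin{equation}\label{eq:end}
 d\tau^2+\tau^{-2}ds^2+p^2\tau^2h,\qquad\tau\geq2,
\end{equation}
where \(s\) has period \(8\ell/\tau_*^2\). Thus \(p\) can be
prescribed, and the period can then be made as large as we wish.

\subsection{The collar and the cap}

Continue \eqref{eq:end} over \(1\leq\tau\leq2\) by the warping
functions
\[
 a(\tau)=\tfrac58-\tfrac18(\tau-1)^2,\qquad
 b(\tau)=p\bigl(\tau-\tfrac16(2-\tau)^3\bigr).
\]
They agree with \(1/\tau\) and \(p\tau\) to first order at \(\tau=2\).
The functions \(K,x,z\) on \([1,2]\) do not depend on \(p\). We have
\(x,z\geq0\), with \(x>0\) for \(\tau<2\) and \(z>0\) for \(\tau>1\).
Moreover, \(L\to\infty\) uniformly as \(p\to0\). So
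Lemma~\ref{lem:warped} gives \(\beta>0\) on \([1,2]\) for all small
\(p\). At \(\tau=1\) we have \(a'=0\) and \(b'=3p/2\).

We now fix the parameters. Take \(r\) and \(\eps_0\) from
Corollary~\ref{cor:collar}. Choose \(p\) small enough for the preceding
paragraph, and so that \(\eps=3p/2\) is less than \(\eps_0\) and
\(1/2\). Scale the metric so that \(b=r\) on the boundary. This does
not change the slope \(b'=\eps\). Rescale \(s\) so that \(a=1\) there,
and let \(2\pi R\) be its period. By choosing \(\tau_*\) small we may
assume that
\[
 T:=\pi R/2\geq4r .
\]

The collar of Corollary~\ref{cor:collar} is invariant in \(s\), so it
descends to \([-1,1]\times(\RR/2\pi R\ZZ)\times S^m\). Attach its end
\(t=1\) to the boundary. The warping functions agree to first order. At
the remaining boundary we have \(a=1\), \(a'=0\), \(b=r\) and
\(b'=-\eps\).

Close this boundary by the metric \eqref{eq:warped} on
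\(0\leq t\leq T\) with
\[
 a(t)=\sin(t/R),\qquad b(t)=r+\frac{\eps(T^2-t^2)}{2T}.
\]
The base is a round hemisphere of radius \(R\) and \(b\) is even, so
this is a smooth metric on \(D^2\times S^m\). At \(t=T\) it matches the
collar to first order. Its curvatures satisfy
\[
 K=R^{-2},\qquad x=\frac\eps{Tb}>0,\qquad
 z=\frac tR\cot\Bigl(\frac tR\Bigr)\,x\in[0,x].
\]
Since \(b\leq r+\eps T/2\) and \(|b'|\leq\eps\), we also have
\[
 b^2(x+z)\leq\frac{2\eps r}T+\eps^2\leq\frac12,\qquad
 b^2L\geq1-\eps^2\geq\frac34 .
\]
Lemma~\ref{lem:warped} gives \(\beta=x+z\geq x>0\) for \(t>0\). The
bound extends to \(t=0\) by continuity.

Lemma~\ref{lem:smoothing} smooths the three junctions. All
identifications used the identity on \(S^m\) and a linear change of the
circle coordinate. The resulting manifold is therefore obtained by
replacing \(S^1\times D^{m+1}\) with \(D^2\times S^m\) according to the
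given framing. After the scaling is undone, the metric equals \(g\)
outside the tube of radius \(t_0\). This proves
Theorem~\ref{thm:surgery}.

\section{Fundamental groups and low-dimensional examples}\label{sec:applications}

A plane in \(S^{n-1}\times\RR\) is flat only if it contains the
direction of the line, and all other planes have positive curvature.
This product therefore has \(\beta>0\). By Hoelzel's theorem, as stated
in the introduction, surgeries on pairs of points preserve the
existence of a metric with \(\beta>0\). This includes connected sums.

\subsection{Boundaries of two-handlebodies}

\begin{corollary}\label{cor:groups}
Let \(n\geq4\), and let \(W^{n+1}\) be a compact manifold built from
handles of index at most two. Then \(\partial W\) admits a metric of
positive biorthogonal curvature. In particular:
\begin{enumerate}
\item every finitely presented group is the fundamental group of a
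closed orientable \(n\)-manifold of positive biorthogonal curvature;
\item every linear \(S^{n-2}\)-bundle over a closed surface admits such
a metric.
\end{enumerate}
\end{corollary}
\begin{proof}
The boundary of a zero-handle is a sphere, which we give the round
metric. A one-handle changes the boundary by surgery on a pair of
points, and a two-handle changes it by surgery on a circle. Hoelzel's
theorem and Theorem~\ref{thm:surgery} give the first assertion.

For (1), attach to \(D^{n+1}\) an orientable one-handle for each
generator and a two-handle for each relator. The resulting \(W\) has
the prescribed fundamental group. It is obtained from a collar of
\(\partial W\) by attaching handles of index at least \(n-1\geq3\), so
\(\pi_1(\partial W)=\pi_1(W)\). For (2), take \(W\) to be the
associated disc bundle. A handle decomposition of the surface lifts to
one of \(W\) with the same indices.
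\end{proof}

\subsection{Dimension four}

\begin{corollary}\label{cor:symplectic}
For a closed connected symplectic four-manifold \(M\), the following
are equivalent.
\begin{enumerate}
\item \(M\) admits a metric of positive biorthogonal curvature.
\item \(M\) admits a metric of positive scalar curvature.
\item \(M\) is diffeomorphic to \(\CP^2\) or to an \(S^2\)-bundle over
a closed oriented surface, blown up at finitely many points (possibly
none).
\end{enumerate}
\end{corollary}
\begin{proof}
In dimension four, half of the scalar curvature is the sum of the
curvatures of three orthogonal pairs of coordinate planes. So (1)
implies (2). That (2) implies (3) is a theorem of Liu \cite{Liu}; see
also \cite{OO}. The Fubini--Study metric has positive sectional
curvature, and sphere bundles are covered by
Corollary~\ref{cor:groups}. A blow-up is a connected sum with
\(\overline{\CP}{}^2\). Thus (3) implies (1).
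\end{proof}

\begin{corollary}\label{cor:stable4}
Let \(M\) be a closed connected oriented four-manifold with fundamental
group \(G\), whose universal cover is not spin. Suppose that the
fundamental class of \(M\) maps to zero in \(H_4(BG;\ZZ)\). Then
\(M\#k(S^2\times S^2)\) admits a metric of positive biorthogonal
curvature for all large \(k\).
\end{corollary}
\begin{proof}
We use Kreck's stable classification \cite{Kreck} in the following
form. Two closed oriented four-manifolds with fundamental group \(G\)
and nonspin universal covers become diffeomorphic after adding copies
of \(S^2\times S^2\) to each, provided that they have the same
signature and the same class in \(H_4(BG;\ZZ)\).

Take \(W^5\) with fundamental group \(G\) as in
Corollary~\ref{cor:groups}. The classifying map of \(\partial W\)
extends over \(W\), so \(\partial W\) has zero class and zero
signature. Add copies of \(\CP^2\) and \(\overline{\CP}{}^2\), at least
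one in total, to reach the signature of \(M\). The result has a nonspin
universal cover and is stably diffeomorphic to \(M\). It admits a
metric with \(\beta>0\), and so do its connected sums with copies of
\(S^2\times S^2\).
\end{proof}

\subsection{Dimension five}

\begin{corollary}\label{cor:stable5}
Let \(M\) be a closed simply connected spin five-manifold. Then
\(M\#k(S^2\times S^3)\) admits a metric of positive biorthogonal
curvature for all large \(k\).
\end{corollary}
\begin{proof}
By Smale's classification \cite{Smale}, such a manifold is determined
by \(H_2\), and the torsion of \(H_2\) has the form \(A\oplus A\).
Connected sums are allowed, and \(S^2\times S^3\) is covered by
Corollary~\ref{cor:groups}. It therefore suffices to find, for each
\(q\geq2\), a simply connected spin example whose second homology has
torsion \((\ZZ/q)^2\).

The homogeneous lens space \(F=\mathrm{SU}(2)/(\ZZ/q)\) has constant
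positive curvature. By Corollary~\ref{cor:torus}, the spin manifold
\(N=T^2\times F\) admits a metric with \(\beta>0\). It has
\(H_2(N)=\ZZ\oplus(\ZZ/q)^2\). Kill its fundamental group by surgery on
three disjoint circles, using framings over which the spin structure
extends. Call the result \(N'\), and let \(N_0\) be the complement of
the three tubes. By excision, \(H_j(N,N_0)=0\) for \(j\leq3\), while
\(H_3(N',N_0)=0\) and \(H_2(N',N_0)\) is free. Hence
\(H_2(N)\cong H_2(N_0)\) embeds in \(H_2(N')\) with free quotient. So
\(N'\) has the required torsion, and Theorem~\ref{thm:surgery} supplies
the metric.
\end{proof}

\section{Sharpness in dimensions four to seven}\label{sec:sharp}

For an orthonormal basis \(e_1,\dots,e_n\), write
\(K_{ij}=\sec(e_i\wedge e_j)\) and put
\[
 \mathcal C_3=\sum_{i=1}^3\sum_{j=i+1}^nK_{ij}.
\]
Brendle, Hirsch and Johne proved that, for \(4\leq n\leq7\), the
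manifold \(T^3\times S^{n-3}\) has no metric with \(\mathcal C_3>0\) in
every orthonormal basis at every point \cite{BHJ}.

\begin{proposition}\label{prop:sharp}
For \(4\leq n\leq7\), there is a closed \(n\)-manifold of positive
biorthogonal curvature on which one surgery along a two-sphere produces
a manifold admitting no such metric.
\end{proposition}
\begin{proof}
Put \(d=n-3\), and let Greek indices run from \(4\) to \(n\). Then
\begin{align*}
 \mathcal C_3={}&\frac1d\sum_\alpha\bigl[(K_{12}+K_{3\alpha})
     +(K_{13}+K_{2\alpha})+(K_{23}+K_{1\alpha})\bigr]\\
 &+\frac1{2d}\sum_{1\leq i<j\leq3}\ \sum_{\alpha\neq\gamma}
      (K_{i\alpha}+K_{j\gamma}).
\end{align*}
Indeed, each \(K_{i\alpha}\) with \(i\leq3\) has coefficient \(1/d\) in
the first line and \((d-1)/d\) in the second. Every expression in round
brackets belongs to a pair of orthogonal planes. So \(\beta>0\) implies
\(\mathcal C_3>0\), and \(T^3\times S^{n-3}\) admits no metric with
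\(\beta>0\).

This manifold bounds \(T^3\times D^{n-2}\), which is obtained from a
handlebody \(W\) with handles of index at most two by attaching a
single three-handle. It is thus the result of one surgery on a
two-sphere in \(\partial W\). By Corollary~\ref{cor:groups},
\(\partial W\) admits a metric with \(\beta>0\).
\end{proof}

\section{Further questions}\label{sec:further}

In dimension four, Theorem~\ref{thm:surgery} removes the difference
between the surgery ranges for positive scalar curvature and positive
biorthogonal curvature. We know no closed four-manifold that admits the
first condition and not the second. For \(5\leq n\leq7\), the manifold
\(T^3\times S^{n-3}\) separates them. Whether it admits a metric with
\(\beta>0\) for some \(n\geq8\) is not decided by
Proposition~\ref{prop:sharp}.

Corollary~\ref{cor:stable5} requires stabilization because the torus in
our examples contributes a free summand to the second homology. It
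would be interesting to know whether every closed simply connected
five-manifold has a metric of positive biorthogonal curvature.

\begin{thebibliography}{99}

\bibitem{Besse}
A.~L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BettiolS2}
R.~G. Bettiol, Positive biorthogonal curvature on \(S^2\times S^2\),
\emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 4341--4353.

\bibitem{Bettiol4}
R.~G. Bettiol, Four-dimensional manifolds with positive biorthogonal
curvature, \emph{Asian J. Math.} \textbf{21} (2017), 391--396.

\bibitem{BHJ}
S.~Brendle, S.~Hirsch and F.~Johne, A generalization of Geroch's
conjecture, \emph{Comm. Pure Appl. Math.} \textbf{77} (2024), 441--456.

\bibitem{CTZ}
B.-L. Chen, S.-H. Tang and X.-P. Zhu, Complete classification of
compact four-manifolds with positive isotropic curvature,
\emph{J. Differential Geom.} \textbf{91} (2012), 41--80.

\bibitem{ChenZhang}
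H.~Chen and Y.~Zhang, Metrics with positive Ricci eigenvalue sums on
\(\mathbb T^k\times\mathbb S^m\), arXiv:2609.15814.

\bibitem{GL}
M.~Gromov and H.~B. Lawson, The classification of simply connected
manifolds of positive scalar curvature, \emph{Ann. of Math.}
\textbf{111} (1980), 423--434.

\bibitem{Hoelzel}
S.~Hoelzel, Surgery stable curvature conditions, \emph{Math. Ann.}
\textbf{365} (2016), 13--47; arXiv:1303.6531.

\bibitem{Kreck}
M.~Kreck, Surgery and duality, \emph{Ann. of Math.} \textbf{149}
(1999), 707--754.

\bibitem{Liu}
A.-K. Liu, Some new applications of general wall crossing formula,
Gompf's conjecture and its applications, \emph{Math. Res. Lett.}
\textbf{3} (1996), 569--585.

\bibitem{DirectSums}
\emph{Negative Ricci Curvature under Direct Sums and Levi Extensions},
arXiv:2611.40752.

\bibitem{OO}
H.~Ohta and K.~Ono, Notes on symplectic 4-manifolds with
\(b_2^+=1\), II, \emph{Internat. J. Math.} \textbf{7} (1996), 755--770.

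\bibitem{Pigazzini}
A.~Pigazzini, Positive biorthogonal curvature on \(S^2\times T^2\) via
affine connection, preprint, 2025.

\bibitem{SY}
R.~Schoen and S.-T. Yau, On the structure of manifolds with positive
scalar curvature, \emph{Manuscripta Math.} \textbf{28} (1979),
159--183.

\bibitem{Seaman}
W.~Seaman, Orthogonally pinched curvature tensors and applications,
\emph{Math. Scand.} \textbf{69} (1991), 5--14.

\bibitem{Smale}
S.~Smale, On the structure of 5-manifolds, \emph{Ann. of Math.}
\textbf{75} (1962), 38--46.

\bibitem{ST}
B.~Stupovski and R.~Torres, Existence of Riemannian metrics with
positive biorthogonal curvature on simply connected 5-manifolds,
\emph{Arch. Math.} \textbf{115} (2020), 589--597.

\bibitem{Weinstein}
A.~Weinstein, Fat bundles and symplectic manifolds, \emph{Adv. Math.}
\textbf{37} (1980), 239--250.

\end{thebibliography}
\end{document}
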